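\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\forb}{\mathrm{forb}}
\let\emptyset\varnothing

\begin{document}

\title{Refuting conjectures in extremal combinatorics by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short, computer-free proofs of the counterexamples in extremal combinatorics that Wagner found with an LP solver.
\end{abstract}

\section{Introduction}

A counterexample found by a machine settles a question, but it may leave the reader with a table to check and no explanation. Wagner~\cite{W} used integer programming to settle a series of conjectures and problems on set systems and graphs. Several of his examples are tables of this kind, and the largest has more than a hundred generating sets.

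The main result of~\cite{W} is this collection, presented in eight parts in its Section~3. We prove all eight parts, with the same or better bounds. Each table is replaced by a rule that can be verified in a few lines.
\begin{itemize}
\item Section~\ref{sec:basics} contains a switching lemma and the regular intersecting families that we need.
\item Section~\ref{sec:main} contains the counterexamples.
\begin{itemize}
\item In~\ref{ss:diam} one formula gives all the bounds of~\cite{W} against Frankl's conjecture on chains and diameter.
\item In~\ref{ss:div} we obtain the diversities $5$, $23$, $97$ and $197$, which refute conjectures of Frankl and Huang. This is the largest simplification.
\item In~\ref{ss:parts} we refute two conjectures of Katona and one of Frankl, Han, Huang and Zhao.
\item In~\ref{ss:trace} we refute Anstee's formula without an embedding theorem for triple systems. We also show that Wagner's bound is sharp.
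\item In~\ref{ss:hoffman} we attain the Ihringer--Kupavskii bound for the parameters $(11,5,3)$.
\item In~\ref{ss:kleitman} we refute a conjecture of Frankl and Tokushige without using Kleitman's theorem.
\item In~\ref{ss:rainbow} we refute the Aharoni--Howard conjecture for every maximum degree, even for graphs with a common bipartition.
\item In~\ref{ss:turan} we verify Wagner's Tur\'an-type construction, which needs no change.
\end{itemize}
\end{itemize}

The only outside result used in the proofs is Hanani's theorem on Steiner systems. It enters one bound in~\ref{ss:trace}, where~\cite{W} also cites an existence theorem for these systems. We show that the bound is equivalent to their existence, and none of our refutations depends on Hanani's theorem. Wagner also records that his solver certified the optimum in some small instances. We do not reprove those computations.

\section{Basics and examples of regular intersecting families}\label{sec:basics}

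Let $\F$ be a family of subsets of an $n$-set, and write $\overline A$ for the complement of $A$. The family is \emph{intersecting} if no two members are disjoint. Its \emph{diversity} $\rho(\F)$ is the minimum, over all points, of the number of members missing that point. If $\F$ is invariant under a transitive group, then all points have the same degree, so
\begin{equation}\label{eq:avg}
\rho(\F)=\frac1n\sum_{A\in\F}(n-|A|).
\end{equation}

A \emph{majority family} consists of all sets of size greater than $n/2$ and, if $n$ is even, one set from each complementary pair of $n/2$-sets. It is intersecting. If it is invariant under a transitive group, then each point is missed by half of its $n/2$-sets, so its diversity is
\[
h(n)=\sum_{i>n/2}\binom{n-1}{i}+\frac12\binom{n-1}{n/2},
\]
where the last term is omitted for odd $n$. In particular $h(7)=22$, $h(9)=93$ and $h(10)=193$.

By~\eqref{eq:avg}, it pays to exchange large sets for their complements. Chen and Jin~\cite{CJ} used this exchange for odd $n$. The following version allows even $n$ as well.

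\begin{lemma}\label{lem:switch}
Let $\Q$ be a majority family on an $n$-set, and let $\G$ be an intersecting family of $k$-subsets, where $k<n/2$. If both are invariant under the same transitive group, then some intersecting family $\F$ satisfies
\[
\rho(\F)\ge h(n)+\frac{n-2k}{n}\,|\G|.
\]
\end{lemma}

\begin{proof}
Let $\U$ consist of the sets that contain a member of $\G$, and put
\[
\F=\U\cup\{A\in\Q:\overline A\notin\U\}.
\]
Both $\U$ and $\Q$ are intersecting, and a set $A$ disjoint from a member of $\U$ has $\overline A\in\U$. So $\F$ is intersecting, and it is clearly invariant.

We get $\F$ from $\Q$ by replacing $\overline B$ with $B$ for each $B\in\U\setminus\Q$. Each replacement adds $(n-2|B|)/n\ge0$ to the right side of~\eqref{eq:avg}, and every member of $\G$ occurs as such a $B$.
\end{proof}

For odd $n$ the majority family is unique, so it is invariant under every group. We then only have to find $\G$.

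\subsection{Example: seven points}\label{ex:7}
Every nonzero element of $\Z_7$ is a difference of two elements of $\{0,1,3\}$. The seven translates of this set, which are the lines of the Fano plane, therefore form a translation-invariant intersecting family.

\subsection{Example: nine points}\label{ex:9}
The affine plane $\Z_3^2$ has four classes of three parallel lines. Give each class a cyclic order. Let $\G$ consist of the sets
\[
\text{a line, together with one point of the next line in its class.}
\]
A $4$-set contains at most one line, so $|\G|=12\cdot3=36$. Translations rotate each class, so they preserve $\G$. Two members built on equal or non-parallel lines meet. Of two distinct parallel lines, one is next after the other, so members built on them meet too. Thus $\G$ is intersecting.

\subsection{Example: six and ten points}\label{ex:10}
For even $n$ we must also break ties symmetrically. Let $m\ge3$ be odd, and let $\Gamma_m$ be the group of permutations of $\Z_m\times\Z_2$ of the form
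\[
(i,\varepsilon)\mapsto(i+t,\ \varepsilon+f(i)),\qquad t\in\Z_m,\quad f\colon\Z_m\to\Z_2,\quad \sum_i f(i)=0.
\]
It rotates the pairs $B_i=\{i\}\times\Z_2$ and flips an even number of them, so it is transitive. The next argument is a standard one; see Cameron, Frankl and Kantor~\cite{CFK}.

\begin{lemma}\label{lem:tie}
There is a $\Gamma_m$-invariant majority family on $\Z_m\times\Z_2$.
\end{lemma}

\begin{proof}
Let $g\in\Gamma_m$. Then $g^m$ has $t=0$ and flips an even number of the $m$ pairs, so it fixes a point. If $g$ exchanged a set with its complement, then so would its odd power $g^m$, which is impossible. Hence complementation matches the orbits of $m$-sets in pairs of distinct orbits. Choose one orbit from each pair.
\end{proof}

For $m=5$, let $\G$ consist of the $20$ sets
\[
B_i\cup\{a,b\},\qquad i\in\Z_5,\quad a\in B_{i+1},\quad b\in B_{i+2}.
\]
This family is $\Gamma_5$-invariant. Members built on the same pair meet. For $i\ne j$ we may assume $j-i\in\{1,2\}$, and then members built on $B_i$ and $B_j$ meet inside $B_j$. Thus $\G$ is intersecting.

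The cyclic pattern in the last two examples is of the kind used by Frankl, Ota and Tokushige~\cite{FOT}. Regular intersecting families with $36$ four-sets on nine points were known to Ihringer and Kupavskii~\cite{IK}.

\subsection{Example: eleven points}\label{ex:11}
We need $66$ pairwise intersecting $5$-subsets of an $11$-set that cover all triples equally often. The blocks of the Witt design~\cite{Witt} have these properties. We prove this from scratch, following the classical route through the ternary Golay code (see~\cite{MS}).

Over $\mathbb F_3$, write $\pm$ for $\pm1$ and consider the symmetric matrix
\[
C=\begin{pmatrix}
0&+&+&+&+&+\\
+&0&+&-&-&+\\
+&+&0&+&-&-\\
+&-&+&0&+&-\\
+&-&-&+&0&+\\
+&+&-&-&+&0
\end{pmatrix}.
\]
Its rows have weight five, that is, five nonzero entries. They are pairwise orthogonal: by cyclic symmetry it suffices to check row $2$ against rows $1$, $3$ and $4$. So $C^2=-I$.

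It follows that any two of the vectors $(u,uC)$, with $u\in\mathbb F_3^6$, are orthogonal. Each is orthogonal to itself, so its weight is divisible by three. If the weight were three, then one of $u$ and $uC$ would have weight one. The other would be a row of $\pm C$, of weight five, a contradiction. So all nonzero weights are at least six.

Delete the last coordinate. This leaves a subspace $D\subset\mathbb F_3^{11}$ with $3^6$ words at pairwise Hamming distance at least five. A ball of radius two has $1+22+220=3^5$ elements, so the balls around the words of $D$ partition $\mathbb F_3^{11}$.

\begin{lemma}\label{lem:witt}
The supports of the words of weight five in $D$ form an intersecting family of size $66$ in which every triple lies in exactly four members.
\end{lemma}

\begin{proof}
The deleted coordinate of a word of weight five was nonzero. Two such words with disjoint supports would therefore have had nonzero inner product. So the family is intersecting.

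If words $c$ and $c'$ of weight five have the same support, then $c+c'$ or $c-c'$ has weight at most two and so vanishes. Each member thus comes from exactly two words.

Fix a triple $T$. Each of the eight vectors with support $T$ is within distance two of exactly one word of $D$. That word is nonzero, so it has weight five and agrees with the vector on $T$. Conversely, a word of weight five whose support contains $T$ is at distance two from its restriction to $T$. Hence $T$ lies in $8/2=4$ members, and there are $4\binom{11}{3}/\binom53=66$ members in all.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Chains and diameter}\label{ss:diam}

The \emph{diameter} of a family is the largest size of a symmetric difference $A\triangle B$ of two members.

\begin{conjecture}[Frankl~\cite{F}]\label{c:diam}
Let $n>d\ge\ell\ge1$ and $s=\min\{\ell-1,\lfloor d/2\rfloor\}$. A family in $2^{[n]}$ with diameter at most $d$ and no chain of $\ell+1$ sets has at most $\sum_{i=0}^{s}\binom{n}{\lfloor d/2\rfloor-i}$ members.
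\end{conjecture}

For $\ell=2$ and $d=2r+1$ the proposed bound is $\binom nr+\binom n{r-1}$. Wagner beat it with a full layer and a star, and found three larger sporadic examples. Adding a third part to his family accounts for all three sizes.

\begin{proposition}
For $r\ge1$ and $n\ge2r+2$ there is a family in $2^{[n]}$ with diameter at most $2r+1$, with no chain of three sets, and of size
\[
\binom nr+\binom{n-1}{r}+\binom{n-1}{3r-n},
\]
where the last term is zero if $n>3r$.
\end{proposition}

\begin{proof}
Take all $r$-sets, the $(r+1)$-sets containing $1$, and the complements of the $c$-sets containing $1$, where $c=3r-n+1\le r-1$. The last sets have size $n-c\ge r+3$. A chain of three sets would use one set of each kind. This is impossible, since sets of the second kind contain $1$ and sets of the third kind do not.

Two sets of the first two kinds are at distance at most $2r+1$, because any two of the second kind meet. Two sets of the third kind are at distance at most $2c$. Finally, if $|C|=c$ and $|B|\ge r$, then
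\[
|B\triangle\overline C|=n-|B\triangle C|\le n-(r-c)=2r+1.\qedhere
\]
\end{proof}

For $(n,d)=(6,5)$, $(8,7)$ and $(9,7)$ this gives Wagner's values $26$, $98$ and $141$, against the proposed $21$, $84$ and $120$. For $d=5$ it gives at least $(n-1)^2$. For each fixed $r$ we have $\binom{n-1}r>\binom n{r-1}$ once $n$ is large, so Conjecture~\ref{c:diam} also fails for all large $n$.

\subsection{Families of large diversity}\label{ss:div}

\begin{conjecture}[Frankl, see~\cite{FT}]
If $n>3(k-1)$, then every intersecting $\F\subset\binom{[n]}k$ has $\rho(\F)\le\binom{n-3}{k-2}$.
\end{conjecture}

Huang~\cite{H}, and independently Wagner, refuted this using ten triples on six points. Huang then made two conjectures about non-uniform families.

\begin{conjecture}[Huang~\cite{H}]
Every intersecting $\F\subset2^{[n]}$ has $\rho(\F)\le h(n)$ when
\textup{(i)} $n$ is odd, and when \textup{(ii)} $n$ is even and not a power of two.
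\end{conjecture}

For powers of two he proposed a slightly smaller bound. Frankl and Kupavskii~\cite{FKdiv} showed that both conjectures fail for large $n$. Chen and Jin~\cite{CJ} obtained $h(n)+1$ for every odd $n\ge7$, and more when $n$ is the number of points of a projective plane of odd prime power order. Wagner's values $97$ and $197$ below rest on computer-generated lists, and we know of no earlier proof by hand for $n=10$.

\begin{proposition}
There is an intersecting family in $\binom{[7]}3$ of diversity $5>\binom41$. For $n=7$, $9$ and $10$ there are intersecting families in $2^{[n]}$ of diversity at least $23$, $97$ and $197$, respectively. Each of these values exceeds $h(n)$.
\end{proposition}

\begin{proof}
The majority family from Lemma~\ref{lem:tie} with $m=3$ contains ten triples, and each of the six points lies in five of them. Adding an unused point gives the first family.

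For the others, apply Lemma~\ref{lem:switch} to the families of Sections~\ref{ex:7}, \ref{ex:9} and~\ref{ex:10}, taking $\Q$ from Lemma~\ref{lem:tie} in the last case. The resulting bounds are
\[
22+\tfrac17\cdot7=23,\qquad 93+\tfrac19\cdot36=97,\qquad 193+\tfrac2{10}\cdot20=197.\qedhere
\]
\end{proof}

\subsection{Intersecting families on two parts}\label{ss:parts}

Let $X_1$ and $X_2$ be disjoint $m$-sets, let $2\le k\le m/2$, and consider the sets with exactly $k$ points in each part. A family of such sets is \emph{two-sided} if, for each $i$, it has two members that are disjoint inside $X_i$. A two-sided family is never a \emph{star}, that is, a family with a common point. (For $k=1$ no intersecting family is two-sided, so $k\ge2$ is implicit in~\cite{W} as well.) Put
\[
N=\binom mk,\qquad S=\binom{m-1}{k-1},\qquad a=\binom{m-k-1}{k-1},\qquad b=\binom{m-k}k.
\]
For these parameters, two conjectures of Katona take the following form.

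\begin{conjecture}[Katona~\cite{Ka}]\label{c:kat}
An intersecting family has at most $(S-a+1)N$ members if it is not a star, and at most $(S-a+1)N-b+1$ members if it is two-sided.
\end{conjecture}

Wagner's counterexample is a Hilton--Milner family. Kwan, Sudakov and Vieira~\cite{KSV} had already used it against the first conjecture, and we follow their description.

\begin{proposition}
There is a two-sided intersecting family of size $SN-ab+1$. It violates both bounds in Conjecture~\ref{c:kat} whenever $m>2k$.
\end{proposition}

\begin{proof}
Fix a set $K$ with $k$ points in each part and a point $x\in X_1\setminus K$. Take $K$ and all the sets that contain $x$ and meet $K$. This family is intersecting. Of the $SN$ sets through $x$, exactly $ab$ miss $K$, which gives its size. Some member through $x$ misses $K$ in $X_1$ and agrees with it in $X_2$. A member containing $x$ and a point of $K\cap X_1$ is unrestricted in $X_2$. So the family is two-sided.

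Its size exceeds the larger bound by $(a-1)(N-b)-b+1$. If $m>2k$, then $a\ge2$ and $N-b\ge k\binom{m-k}{k-1}\ge2(m-k)$. Hence $(a-1)(N-b)\ge a(m-k)=kb$, and the excess is positive.
\end{proof}

The size equals $3m^2-10m+10$ for $k=2$, and $514$ for $(m,k)=(7,3)$, as in~\cite{W}.

\begin{conjecture}[Frankl--Han--Huang--Zhao~\cite{FHHZ}]
Partition $[n]$ into parts $X_i$ of sizes $n_i>k_i\ge0$, let $k\ge\sum_jk_j$, and let $\mathcal H$ consist of the $k$-sets with at least $k_i$ points in each $X_i$. Suppose that $n_i\ge2k_i$ for all $i$, and that $n_i>k-\sum_jk_j+k_i$ for all but at most one $i$ with $k_i>0$. Then some largest intersecting subfamily of $\mathcal H$ is a star.
\end{conjecture}

Wagner lists a counterexample with $n=2k$. Counting complementary pairs makes the list unnecessary.

\begin{proposition}
For $n_1=n_2=k=4$, $k_1=2$ and $k_2=1$, which satisfy the hypotheses, $\mathcal H$ has an intersecting subfamily of size $34$, while its stars have size at most $30$.
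\end{proposition}

\begin{proof}
The family $\mathcal H$ has $16$ members that split $3+1$ between the parts, and $36$ that split $2+2$. Two members are disjoint only if they are complementary, which requires both to split $2+2$. Keep the $16$ sets and one set from each of the $18$ complementary pairs. A point of $X_1$ lies in $12+18$ members of $\mathcal H$, and a point of $X_2$ lies in $4+18$.
\end{proof}

\subsection{A forbidden configuration}\label{ss:trace}

Let $\forb(m,M)$ be the largest size of a family in $2^{[m]}$ whose incidence matrix contains no row and column permutation of
\[
M=\begin{bmatrix}1&1&1&1\\1&1&1&1\\1&0&0&0\end{bmatrix}
\]
as a submatrix. The \emph{link} of a pair $P$ is $\{A\setminus P:P\subseteq A\in\F\}$. Thus $\F$ avoids $M$ precisely when
\begin{itemize}
\item[$(*)$] in every link, each point that lies in some member is missed by at most two members.
\end{itemize}
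Condition $(*)$ holds for any link with at most three members, and for the power set of a $2$-set.

Anstee~\cite{A} proposed that $\forb(m,M)=\frac53\binom m2+m+2$ whenever there is a triple system on $[m]$ covering each pair exactly twice. Wagner gave three lower bounds, using a solver, an embedding theorem for partial triple systems, and Steiner systems. Here a \emph{Steiner system} $S(2,4,m)$ is a family of $4$-subsets of $[m]$ covering each pair exactly once. Hanani~\cite{Ha} proved that one exists for every $m\ge4$ with $m\equiv1,4\pmod{12}$. The construction in (a) below is Wagner's, and it makes the embedding theorem unnecessary.

\begin{proposition}\label{p:forb}
\leavevmode
\begin{enumerate}
\item[(a)] If $m\ge4$ and $m\equiv1,4\pmod{12}$, then $\forb(m,M)\ge\frac{11}6\binom m2+m+1$.
\item[(b)] For every $k\ge1$ there is an $m<16k$ with $\forb(m,M)\ge\frac53\binom m2+m+1+k$.
\item[(c)] $\forb(9,M)\ge71$.
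\end{enumerate}
\end{proposition}

\begin{proof}
(a) Take all subsets of the blocks of an $S(2,4,m)$. Every link is the power set of a $2$-set, so $(*)$ holds. The number of sets is $1+m+(1+\frac23+\frac16)\binom m2$.

(b) Let $m$ be the least power of four with $m\ge4k$. The lines of the affine space of size $m$ over $\mathbb F_4$ form an $S(2,4,m)$. Use the family from (a), and note that $\frac16\binom m2=m(m-1)/12\ge k$.

(c) On the disjoint union of $[4]$ and $\Z_5$, take all sets of size at most two and all subsets of $[4]$. For each $z\in\Z_5$, add the triples $\{i,z,z+1\}$ with $i\in\{1,2\}$ and $\{i,z,z+2\}$ with $i\in\{3,4\}$. This gives $46+5+20=71$ sets. The link of a pair inside $[4]$ is the power set of a $2$-set, and every other link has three members.
\end{proof}

The triples of the family in (a) cover each pair twice. So the affine plane with $m=16$ already refutes Anstee's formula, by $237$ to $218$.

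The next proposition is not needed for any counterexample. It shows that the bound in (a) is exact, and that Steiner systems cannot be avoided in proving it. For related upper bounds whose extremal families are designs, see~\cite{ABP}.

\begin{proposition}
For $m\ge4$ we have $\forb(m,M)\le\frac{11}6\binom m2+m+1$, with equality if and only if an $S(2,4,m)$ exists.
\end{proposition}

\begin{proof}
Let $\F$ avoid $M$, and give each member $B$ of a link the weight $1/\binom{|B|+2}2$. The total weight of all links is the number of members of $\F$ of size at least two. Consider one link, with union $U$ of size $u$. If $u\le2$, its weight is at most $1+\frac23+\frac16=\frac{11}6$, with equality only for the power set of a $2$-set.

Suppose $u\ge3$. By $(*)$ we have $\sum_B(u-|B|)\le2u$. For $1\le j<u$,
\[
\binom{j+2}2(u-j)\ge3j(u-j)\ge3(u-1)\ge2u,
\]
so each member $B\ne\emptyset,U$ has weight at most $(u-|B|)/(2u)$. The set $U$ has weight at most $\frac1{10}$. The link therefore has weight at most $1+\frac12+\frac1{10}$ if it contains $\emptyset$, and at most $1+\frac1{10}$ otherwise. Both numbers are less than $\frac{11}6$.

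Summing over pairs gives the bound. Equality forces each pair to lie in exactly one $4$-set of $\F$. The converse is the construction in Proposition~\ref{p:forb}(a).
\end{proof}

\subsection{Equality in a Hoffman-type bound}\label{ss:hoffman}

Let $s$ be odd, and let $\F\subset\binom{[n]}k$ be an intersecting family that covers all $s$-sets equally often. Ihringer and Kupavskii~\cite{IK} proved that
\[
|\F|\le\binom nk\Big/\left(1+\binom{n-k}k\Big/\binom{n-k-s-2}{k-s-2}\right).
\]
They asked whether equality can hold with $n\ge2k+1$ for parameters other than $(n,k,s)=(7,3,1)$ and $(9,4,1)$. Wagner answered with a list of $66$ sets.

\begin{proposition}
Equality is attained for $(n,k,s)=(11,5,3)$.
\end{proposition}

\begin{proof}
The bound is $462/7=66$, so the family of Lemma~\ref{lem:witt} attains it.
\end{proof}

\subsection{Families without four disjoint sets}\label{ss:kleitman}

Let $k(n,s)$ be the largest size of a family in $2^{[n]}$ with no $s$ pairwise disjoint members.

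\begin{conjecture}[Frankl--Tokushige~\cite{FT}]
If $s\ge4$ and $n\equiv1\pmod s$, then $k(n,s)=4k(n-2,s)$.
\end{conjecture}

Wagner's counterexample is one of the weighted families of Frankl and Kupavskii~\cite{FKmat}. He obtains $k(7,4)$ from a theorem of Kleitman~\cite{Kl}, but seven partitions give the inequality that is needed.

\begin{proposition}
We have $k(9,4)\ge481>480\ge4k(7,4)$.
\end{proposition}

\begin{proof}
Give two points of $[9]$ weight two and the others weight one. The total weight is $11$, so no four sets of weight at least three are pairwise disjoint. There are $2^9-1-9-\binom72=481$ such sets.

For each $i\in\Z_7$, partition $\Z_7$ into $\{i\}$, $\{i\pm1\}$, $\{i\pm2\}$ and $\{i\pm3\}$. A pair determines its midpoint, so no set occurs in two of these partitions. A family without four pairwise disjoint members omits a set from each partition. If it contains $\emptyset$, it omits at least two from each. In either case it omits at least eight sets, so $k(7,4)\le120$.
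\end{proof}

\subsection{Systems without a rainbow matching}\label{ss:rainbow}

A \emph{rainbow matching} for graphs $F_1,\dots,F_k$ consists of $k$ pairwise disjoint edges, one from each graph.

\begin{conjecture}[Aharoni--Howard~\cite{AH}]
Let $d>1$. If $k$ bipartite graphs on the same ground set have maximum degree at most $d$ and more than $(k-1)d$ edges each, then they have a rainbow matching.
\end{conjecture}

Wagner's counterexample has $k=3$ and $d=2$, and its graphs have different bipartitions. A blow-up of the $4$-cycle, which is the standard obstruction for $d=1$, removes this dependence on how ``same ground set'' is read.

\begin{proposition}
The conjecture fails for $k=3$ and $d=2$, with graphs on six vertices having $6$, $5$ and $5$ edges. For every $d\ge2$ it also fails for $k=2d$, with $d$-regular spanning subgraphs of $K_{k,k}$.
\end{proposition}

\begin{proof}
Let $G$ be a graph on $2k$ vertices whose components are complete bipartite graphs with equal sides. A matching in $G$ leaves equally many vertices uncovered on the two sides of each component. If it has $k-1$ edges, the two uncovered vertices are therefore adjacent in $G$. So there is no rainbow matching if $F_2=\dots=F_k=G$ and $F_1$ shares no edge with $G$.

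For the first claim, let $G$ be the cycle $1234$ together with the edge $56$, and let $F_1$ be the cycle $136245$. For the second, let $G$ consist of two vertex-disjoint copies of $K_{d,d}$ in $K_{2d,2d}$, and let $F_1$ consist of the remaining edges. Each graph then has $kd$ edges.
\end{proof}

\subsection{Disjoint triangles in four-partite graphs}\label{ss:turan}

Write $\mathrm{ex}(G,kK_3)$ for the largest number of edges in a subgraph of $G$ without $k$ vertex-disjoint triangles. A construction of De Silva et al.~\cite{DS} gives $\mathrm{ex}(K_{n,n,n,n},kK_3)\ge3n^2+(k-1)n$. We include Wagner's improvement, with his construction, for completeness.

\begin{proposition}
For $1\le k\le n$ we have $\mathrm{ex}(K_{n,n,n,n},kK_3)\ge4n^2+(k-1)n$.
\end{proposition}

\begin{proof}
Call the parts $V_1,\dots,V_4$, and fix $T\subset V_3$ of size $k-1$. Join $V_1\cup V_2$ completely to $V_3\cup V_4$, and join $T$ completely to $V_4$. Deleting $T$ leaves a bipartite graph, so every triangle meets $T$.
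\end{proof}

\section{Concluding remarks}

A rule often reaches further than the table it replaces. In Section~\ref{ex:10}, for instance, one can take any odd $m\ge5$ and add to $B_i$ one point from each of the next $(m-1)/2$ pairs. The resulting sets have size $(m+3)/2<m$ and pairwise intersect. Lemmas~\ref{lem:switch} and~\ref{lem:tie} then refute Huang's even conjecture for every $n\ge10$ with $n\equiv2\pmod4$. It would be interesting to have equally short proofs of the optimality statements that Wagner's solver certified, starting with the upper bound $97$ for the diversity on nine points.

\end{document}
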